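# A one-page proof of eigenvalue preservation for the co-rotational Beris–Edwards system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Xu and Zarnescu proved that the co-rotational Beris–Edwards system keeps the eigenvalues of the $Q$-tensor in a certain interval $[-m,2m]$. We give a short, self-contained proof for the full range of coefficients. We regard $p\cdot(Q+mI)p$ as a scalar function of position and of the direction $p\in\mathbb S^2$. The co-rotation term then becomes transport on the sphere, and one scalar energy inequality applies directly to the given solution. The same argument covers weak solutions and shows that the condition on the coefficients is sharp.

## 1. The theorem and earlier proofs

Let $\mathcal S_0$ be the space of symmetric traceless $3\times3$ matrices, with $|Q|^2=\operatorname{tr}Q^2$. For a symmetric matrix $W$, we write $W\ge0$ if it is positive semidefinite. Fix $\varepsilon,b,c>0$ and $a\in\mathbb R$. Given a velocity field $u$, put $\Omega=\frac12(\nabla u-\nabla^Tu)$ and

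$$
\mathcal LW=\partial_tW+u\cdot\nabla W-\varepsilon\Delta W+W\Omega-\Omega W,
$$

$$
F(Q)=-aQ+b\Big(Q^2-\tfrac13|Q|^2I\Big)-c|Q|^2Q .
$$

The co-rotational Beris–Edwards system (the case $\xi=0$ of [1]) couples

$$
\mathcal LQ=F(Q),\qquad \nabla\cdot u=0 \tag{1}
$$

to the momentum equation

$$
\partial_tu+u\cdot\nabla u+\nabla\pi=\varepsilon\Delta u-\varepsilon^2\nabla\cdot\big(\nabla Q\odot\nabla Q+(\Delta Q)Q-Q\Delta Q\big).
$$

As in [1], fields on a two-dimensional domain are regarded as independent of $x_3$. The preservation results below use only (1).

**Theorem 1.** *Let*

$$
-\frac{b^2}{3c}\le a\le\frac{b^2}{24c},\qquad m=\frac{b+\sqrt{b^2-24ac}}{12c}. \tag{2}
$$

*Let $u\in C([0,T];H^1(\mathbb T^2;\mathbb R^3))$ and $Q\in C([0,T];H^2(\mathbb T^2;\mathcal S_0))$ satisfy (1). If the eigenvalues of $Q(x,0)$ lie in $[-m,2m]$ for all $x$, then so do those of $Q(x,t)$ for all $(x,t)\in\mathbb T^2\times[0,T]$.*

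This contains Theorem 1.1 of Wu, Xu and Zarnescu [1]. Their strong solutions have the stated regularity. They assume $|a|<b^2/(3c)$, and $a\le b^2/(24c)$ is implicit in their statement, since otherwise the endpoints of the interval are not real.

### Earlier proofs

The proof in [1] splits (1) into a reaction ODE and a linear equation. Invariance for the ODE is taken from Iyer, Xu and Zarnescu [4], who treated the case $u=0$. The linear equation is handled with the singular potential of Ball and Majumdar [5]. The two flows are recombined by a non-autonomous nonlinear Trotter formula. An approximation argument then removes extra regularity assumptions on $u$.

The simplest earlier proof that we know is due to Contreras, Xu and Zhang [2]. It also applies in bounded domains, but it assumes $a\ge0$. It evaluates the equation at extrema of the largest and smallest eigenvalues, with a three-case analysis for the smallest. This requires a classical solution. The authors therefore smooth $u$, solve the resulting problem classically, prove uniform $L^\infty$ bounds and an $L^2$ stability estimate, and pass to the limit. Huang, Lin, Liu and Xu [3] recently followed the method of [2] for a sixth-order potential, again with $a\ge0$.

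### What is new

Our contribution is the proof in Section 2, which makes two simplifications.

1. **There is no approximating problem.** We integrate over all directions $p$ instead of evaluating at an extremal eigenvector. This works at the regularity of the given solution, so no splitting, existence theory or passage to the limit is needed. We differentiate no eigenvalue, eigenvector or matrix projection.
2. **There is no case analysis.** Only the lower bound needs proof, and one polynomial identity controls the reaction term for both signs of $a$.

The only analytic tools are Sobolev embedding, the scalar chain rule and integration by parts. Section 3, which is not needed for Theorem 1, extends the result to weak solutions and determines all invariant intervals of the form $[-m,2m]$.

Several ingredients are classical. Quadratic forms and barriers proportional to $I$ appear in Hamilton's tensor maximum principle [6]; see Weinberger [7] for invariant convex sets. Our energy inequality is a form of Stampacchia's truncation method. Rotation-invariant convex functions of $Q$ are used to remove the co-rotation term in [1, 8]. Viewing rotation as transport on $\mathbb S^2$ is standard in the kinetic theory of rods [9].

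## 2. The proof

**Lemma 2.** *Let $W\in W^{1,1}(0,T;L^1(\mathbb T^d))$ take values in the symmetric $3\times3$ matrices, where $d\in\{2,3\}$. For a.e. $t$, let $W(t)\in H^2$ and let $u(t)\in H^1$ be divergence free. Suppose that $W(0)\ge0$ and that, for a.e. $(x,t)$ and every $p\in\mathbb S^2$,*

$$
p\cdot Wp<0\quad\Longrightarrow\quad p\cdot(\mathcal LW)p\ge0. \tag{3}
$$

*Then $W(t)\ge0$ a.e., for every $t\in[0,T]$.*

*Proof.* Put $w(x,t,p)=p\cdot W(x,t)p$. Since $\Omega=\Omega(x,t)$ is skew, $e^{s\Omega}$ is a rotation, and

$$
p\cdot(\mathcal LW)p=\partial_tw+u\cdot\nabla w-\varepsilon\Delta w+\frac{d}{ds}\Big|_{s=0}w(x,t,e^{s\Omega}p), \tag{4}
$$

where $\nabla$ and $\Delta$ act on $x$. Let $\varphi(r)=\arctan r-r$ for $r<0$, and $\varphi(r)=0$ for $r\ge0$. This function is $C^2$, convex, nonincreasing and positive for $r<0$, and $\varphi',\varphi''$ are bounded.

Multiply (4) by $\varphi'(w)$. By (3), the left side becomes nonpositive. Now integrate over $p\in\mathbb S^2$ and then over $x$. The last term contributes nothing, because

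$$
\int_{\mathbb S^2}\varphi\big(w(x,t,e^{s\Omega}p)\big)\,dp
$$

does not depend on $s$. The transport term gives $\int u\cdot\nabla\varphi(w)\,dx=0$. Integrating the diffusion term by parts, we obtain, for a.e. $t$,

$$
\frac{d}{dt}\iint\varphi(w)\,dp\,dx\le-\varepsilon\iint\varphi''(w)|\nabla w|^2\,dp\,dx\le0 .
$$

The function $t\mapsto\iint\varphi(w)$ is absolutely continuous, nonnegative and zero at $t=0$. Hence it vanishes identically, and $w\ge0$. $\square$

*Proof of Theorem 1.* Put $P=Q+mI$, with eigenvalues $\mu_1,\mu_2,\mu_3$. It suffices to show that $P\ge0$, because $\operatorname{tr}P=3m$ then gives $0\le\mu_i\le3m$. By Sobolev embedding, $Q$ is continuous and bounded on $\mathbb T^2\times[0,T]$, and (1) gives $\partial_tQ\in L^\infty(0,T;L^2)$.

**The reaction term.** Substituting $Q=P-mI$ gives

$$
F(Q)=bP^2-\alpha P+\beta I, \tag{5}
$$

where

$$
\alpha=a+2bm+c|Q|^2,\qquad \beta=am+bm^2-\gamma|Q|^2,\qquad \gamma=\tfrac b3-cm .
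$$

By (2), $\sqrt{b^2-24ac}\le3b$, so $\gamma\ge0$. Also $a=bm-6cm^2$ and $\operatorname{tr}P^2=|Q|^2+3m^2$. Therefore

$$
\beta=\gamma\,(6m^2-|Q|^2)=\gamma\big((\operatorname{tr}P)^2-\operatorname{tr}P^2\big)=2\gamma\,(\mu_1\mu_2+\mu_1\mu_3+\mu_2\mu_3).
$$

Let $M$ bound $|\alpha|$ and all $|\mu_i|$ on $\mathbb T^2\times[0,T]$, and put $C=(1+6\gamma)M$. Suppose that $P+\eta I\ge0$ at some point, with $\eta\ge0$. There all $\mu_i$ lie in $[-\eta,M]$, so $\mu_i\mu_j\ge-M\eta$ and $\beta\ge-6\gamma M\eta$. If moreover $p$ is a unit vector with $p\cdot Pp<0$, then $|p\cdot Pp|\le\eta$. Since $bP^2\ge0$, identity (5) yields

$$
P+\eta I\ge0\ \text{ and }\ p\cdot Pp<0\quad\Longrightarrow\quad p\cdot F(Q)p\ge-C\eta. \tag{6}
$$

**The barrier.** Let $\delta\ge0$ be the least number such that $P+\delta e^{2Ct}I\ge0$ on $\mathbb T^2\times[0,T]$. Put

$$
\eta(t)=\delta e^{2Ct},\qquad W=P+\tfrac12\eta I .
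$$

Then $W(0)\ge0$ and $\mathcal LW=F(Q)+C\eta I$. If $p\cdot Wp<0$, then $p\cdot Pp<0$, so $p\cdot(\mathcal LW)p\ge0$ by (6). Lemma 2 and continuity give $W\ge0$ everywhere. By minimality, $\delta\le\delta/2$. Thus $\delta=0$ and $P\ge0$. $\square$

## 3. Weak solutions, boundaries and sharpness

In this section $a\in\mathbb R$ and $m>0$ are arbitrary. Let $K_m$ be the set of matrices in $\mathcal S_0$ whose eigenvalues lie in $[-m,2m]$. Let $D$ be $\mathbb T^d$ or a smooth bounded domain in $\mathbb R^d$, with $d\in\{2,3\}$. We consider $\mathcal S_0$-valued solutions of (1) in the usual class of weak solutions [10, 11]:

$$
u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1),\qquad Q\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2). \tag{7}
$$

If $D$ has a boundary, we require $u=0$ on $\partial D$, and either $\partial_\nu Q=0$ on $\partial D$ or $Q\in K_m$ on $\partial D$.

**Theorem 3.** *Suppose that*

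$$
6cm^2-bm+a\ge0\qquad\text{and}\qquad 3cm^2+bm+2a\ge0. \tag{8}
$$

*Then every such solution with $Q(0)\in K_m$ a.e. satisfies $Q(t)\in K_m$ a.e., for every $t\in[0,T]$. If (8) fails, then some smooth solution of the coupled system on $\mathbb T^d$ starts in $K_m$ and leaves it immediately.*

*Proof.* Lemma 2 remains true on a bounded domain if $u=0$ on $\partial D$ and either $\partial_\nu W=0$ or $W\ge0$ on $\partial D$. Indeed, the boundary integrands $\varphi(w)\,u\cdot\nu$ and $\varphi'(w)\,\partial_\nu w$ then vanish.

*Boundedness.* This step is known (see [11]), and it also follows from Lemma 2. By (1), (7) and $H^1\subset L^6$, we have $\partial_tQ\in L^2(0,T;L^{3/2})$. Hence $Q$ and $|Q|^2$ belong to $W^{1,1}(0,T;L^1)$. Both lie in $H^2$ for a.e. $t$, since $H^2$ is an algebra.

Choose $R$ so large that $|A|\le R$ for $A\in K_m$, and that

$$
\operatorname{tr}(AF(A))=-a|A|^2+b\operatorname{tr}A^3-c|A|^4\le0\qquad\text{for }A\in\mathcal S_0,\ |A|\ge R .
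$$

Since $\operatorname{tr}(Q(Q\Omega-\Omega Q))=0$, the field $W=(R^2-|Q|^2)I$ satisfies

$$
\mathcal LW=2\big(\varepsilon|\nabla Q|^2-\operatorname{tr}(QF(Q))\big)I .
$$

Thus (3) holds, as do the initial and boundary conditions of the lemma. It follows that $|Q|\le R$ a.e.

*Sufficiency.* Identity (5) holds for every $m$. We check (6), with $C=(1+6|\gamma|)M$. If $\gamma\ge0$, then

$$
\beta=m(6cm^2-bm+a)+\gamma(6m^2-|Q|^2)\ge-6\gamma M\eta
$$

as before. Now let $\gamma<0$. The condition $p\cdot Pp<0$ gives an eigenvalue $\lambda<-m$ of $Q$. The other two eigenvalues sum to $-\lambda$, so $|Q|^2\ge\frac32\lambda^2\ge\frac32m^2$. Hence

$$
\beta=\tfrac m2(3cm^2+bm+2a)+\gamma\big(\tfrac32m^2-|Q|^2\big)\ge0 .
$$

So (6) holds in both cases. The barrier argument, with inequalities read almost everywhere, gives $P\ge0$ a.e. This extends to every $t$ because $Q\in C([0,T];L^1)$.

*Necessity.* Let $u=0$, let $\pi$ be constant, and let $Q=Q(t)$ solve $Q'=F(Q)$. This solves the coupled system. Take

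$$
Q(0)=\operatorname{diag}(-m,-m,2m)\qquad\text{or}\qquad Q(0)=\operatorname{diag}\big(-m,\tfrac m2,\tfrac m2\big).
$$

In both cases $Q(0)\in K_m$ and $P(0)e_1=0$, so (5) gives $Q_{11}'(0)=\beta$. This equals $m(6cm^2-bm+a)$ in the first case and $\frac m2(3cm^2+bm+2a)$ in the second. If (8) fails, one of these numbers is negative. For the corresponding solution, $Q_{11}(t)<-m$ for small $t>0$, and so $Q(t)\notin K_m$. $\square$

Two special cases are worth recording.

* For $m=(b+\sqrt{b^2-24ac})/(12c)$, the two expressions in (8) equal $0$ and $9m\gamma$. Thus the interval of [1], whenever it is defined, is preserved if and only if $a\ge-b^2/(3c)$.
* The physical interval $[-\frac13,\frac23]$ is preserved if and only if $3a-b+2c\ge0$ and $6a+b+c\ge0$.
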